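\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zh}{\hat 0}
\newcommand{\oh}{\hat 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\pro}[1]{\langle\mathrm{#1}\rangle}

\begin{document}

\title[All Distinctions in Lexicographic Shellability]{All Distinctions in Lexicographic Shellability Occur in Lattices of Rank Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every logical relation among eight properties of a graded poset: EL-shellability with integer labels and with arbitrary labels, CL-, EC- and CC-shellability, shellability, and the existence of a recursive first atom set (RFAS) or of an acyclic one. The implications between them allow eleven combinations. Each occurs for a graded lattice of every rank at least four, whereas in rank at most three the properties coincide. This answers two questions of Lacina and Stadnyk: there is a graded lattice that is CC-shellable but not EC-shellable, and one that admits an RFAS but no labeling-compatible RFAS. We also show that a poset with an RFAS need not be shellable, and that each of the seven properties other than shellability is NP-complete to decide for shellable lattices of rank four.
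\end{abstract}

\maketitle

\section{Introduction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.75,yscale=0.8]
\node (z) at (0,0) {ZEL};
\node (el) at (1,0) {EL};
\node (cl) at (2,1) {CL};
\node (ec) at (2,-1) {EC};
\node (cc) at (3,0) {CC};
\node (ar) at (4,0) {AR};
\node (rf) at (5,1) {RFAS};
\node (sh) at (5,-1) {SH};
\foreach \s/\t in {z/el,el/cl,el/ec,cl/cc,ec/cc,cc/ar,ar/rf,ar/sh}
  \draw[double,->] (\s)--(\t);
\end{tikzpicture}
\caption{Implications for graded posets. ZEL means EL-shellable with integer labels, AR means that there is an acyclic RFAS, and SH means shellable. By Theorem~\ref{thm:main} there are no other relations.}
\label{fig}
\end{figure}

The usual way to prove that a poset is shellable is to label its cover relations and sort its maximal chains by their label sequences. Bj\"orner's EL-labelings \cite{Bj} were the first device of this kind. The CL-labelings of Bj\"orner and Wachs \cite{BW82} let a label depend on the chain below it, and they are equivalent to recursive atom orderings \cite{BW83}. Kozlov's EC- and CC-labelings \cite{Ko} drop the demand that labels increase along the first chain, as do the TCL-labelings of Hersh \cite{He,HS}. Lacina and Stadnyk \cite{LS} proved that TCL- and CC-shellability agree. They also introduced recursive first atom sets, and they characterized CC-shellability by the existence of a labeling-compatible one (an LCRFAS).

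Several of these notions have been separated by individual examples. Vince and Wachs \cite{VW} and Walker \cite{Wa} found shellable posets that are not CL-shellable. Li \cite{Li} found CL-shellable posets that are not EL-shellable, including a graded one of rank five. Lacina and Stadnyk \cite[Theorem 3.1]{LS} found CC-shellable posets that are not CL-shellable, including a graded one of rank four. Neither of these two graded posets is a lattice. In \cite[Section 7]{LS} it is asked whether a graded CC-shellable poset can fail to be EC-shellable, and whether a poset with an RFAS can fail to have an LCRFAS.

In Theorem~\ref{thm:main}, we settle all such questions for the properties in Figure~\ref{fig}. For every $n\ge4$, every combination of these properties that respects the arrows is realized by a graded lattice of rank $n$, and the bound $4$ is best possible. For instance, a lattice can be both CL- and EC-shellable without being EL-shellable, and it can have an EL-labeling without having one by integers. Example~\ref{ex:small} answers the two questions of \cite{LS} with lattices of $44$ and $28$ elements.

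Figure~\ref{fig} has no arrow from RFAS to shellability, although this implication is asserted in \cite[Theorem 5.13]{LS}. In Theorem~\ref{thm:rp2}, we show that it is false as stated: the face lattice of the six-vertex projective plane admits an RFAS. The proof in \cite{LS} is valid once a certain relation on maximal chains is assumed to be acyclic, which is why we consider acyclic RFASs separately. The definition of an LCRFAS already forces acyclicity.

Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} deduced from the hardness of shellability that deciding CL-shellability is NP-hard. In Theorem~\ref{thm:np}, we show that the lexicographic properties remain hard when a shelling is given. It is even NP-complete to decide whether a lattice with a given CL-labeling is EL-shellable.

Our method translates the properties into conditions on orientations of a graph. The conditions are imposed by coatoms whose lower intervals are prescribed subgraphs, most often paths. Coatoms of this last kind already occur in the graded example of \cite{LS}, which was the starting point for the construction.

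Section~\ref{sec:back} fixes definitions, and Section~\ref{sec:acyclic} proves the implications of Figure~\ref{fig}. Section~\ref{sec:graphs} builds lattices from graphs, and Section~\ref{sec:force} shows how to force the direction of an edge. Section~\ref{sec:rp2} compares RFASs with shellings. Section~\ref{sec:all} completes the classification, and Section~\ref{sec:open} lists some remaining questions.

\section{Background}\label{sec:back}

All posets are finite, bounded and graded, and $P^*$ is the dual of $P$. A \textbf{rooted interval} $[x,y]_r$ is an interval with a maximal chain $r$ of $[\zh,x]$. We call $P$ \textbf{shellable} if the order complex $\Delta(P)$ of $P\setminus\{\zh,\oh\}$ is shellable. We use three standard facts \cite{BW96}. An ordering of facets is a shelling if and only if the faces that each facet adds have a unique minimal member. Deleting from a shelling a facet whose boundary lies in earlier facets leaves a shelling. A pure shellable complex of dimension two is simply connected.

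A \textbf{chain-edge labeling} $\lambda$ assigns an element of some poset to each rooted cover relation. It is a \textbf{CL-labeling} if every rooted interval has a unique maximal chain with strictly increasing labels, and this chain lexicographically precedes the others. An \textbf{EL-labeling} is a CL-labeling that does not depend on roots. We write \textbf{ZEL} for EL-shellability with integer, or equivalently totally ordered, labels.

A maximal chain of a rooted interval of length two is a \textbf{topological ascent} if it lexicographically precedes the other maximal chains of that interval. We call $\lambda$ a \textbf{CC-labeling} if, in every rooted interval, the maximal chains have distinct label sequences and exactly one of them consists of topological ascents. An \textbf{EC-labeling} is a CC-labeling that does not depend on roots. By passing to a linear extension, CC- and EC-labelings may be taken to have integer labels.

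\begin{remark}\label{rmk:check}
Suppose that every rooted interval of length two has a unique increasing chain, and that it precedes the other chains.

(a) Replacing a nonincreasing segment of length two by the increasing one lowers a chain lexicographically. Repeating this ends at an increasing chain. So $\lambda$ is a CL-labeling provided each longer rooted interval has at most one increasing chain. Likewise, for CC-labelings only uniqueness has to be checked in longer intervals.

(b) In length two, the first label of the increasing chain is strictly less than that of any other chain. Indeed, if $p<q$ and $(p,q)$ precedes $(p,q')$, then $p<q'$. Hence taking a linear extension and breaking all ties turns a CL- or EL-labeling into a CC- or EC-labeling whose topological ascents are the increasing chains of length two.
\end{remark}

An ordering $a_1,\dots,a_t$ of the atoms of $P$ is a \textbf{recursive atom ordering} (RAO) if $P$ has rank one or the following hold.
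\begin{enumerate}
\item Each $[a_j,\oh]$ has an RAO in which the atoms covering some $a_i$ with $i<j$ come first.
\item If $i<j$ and $a_i,a_j<y$, then some $z\le y$ covers both $a_j$ and an $a_k$ with $k<j$.
\end{enumerate}
By \cite[Theorem 3.2]{BW83} and its proof, $P$ is CL-shellable if and only if it has an RAO, and an RAO yields a CL-labeling whose increasing maximal chain takes the first atom at every step.

\begin{definition}[{\cite[Definition 5.1]{LS}}]\label{def:rfas}
Assign to each rooted interval $[x,y]_r$ with $x<y$ one of its atoms, $\Omega(r,x,y)$. If the interval has length at least two, define a map $f$ on its atoms by
\[
f(a)=\Omega\bigl(r,\,x,\,\Omega(r\cup a,a,y)\bigr).
\]
Then $\Omega$ is a \textbf{recursive first atom set} if, in each such rooted interval,
\begin{enumerate}
\item[(i)] $\Omega(r,x,y)$ is the only fixed point of $f$, and
\item[(ii)] every atom is carried to $\Omega(r,x,y)$ by some iterate of $f$.
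\end{enumerate}
\end{definition}

The atoms $a_p,\dots,a_1$ in the wording of \cite{LS} are the iterates $f(a),f^2(a),\dots$. Both conditions are automatic in length two.

\begin{remark}\label{rmk:point}
In a rooted interval $[x,y]_r$ of length three, say that an atom $a$ \textbf{points to} $\Omega(r\cup a,a,y)$ and that a coatom $b$ points to $\Omega(r,x,b)$. For an RFAS, exactly one pair of elements point to each other, and following pointers from any element leads to this pair. In particular, the pointers form a spanning tree of the Hasse diagram of the open interval.
\end{remark}

\section{Acyclic Recursive First Atom Sets}\label{sec:acyclic}

It is convenient to remember only which chains of length two behave like ascents.

\begin{definition}
Choose one maximal chain in each rooted interval of length two, and call it an \textbf{ascent} and the others \textbf{descents}. A chain without descents is \textbf{ascending}. The choice is an \textbf{ascent system} if every rooted interval has exactly one ascending maximal chain. For maximal chains of $P$, write $m\to m'$ if $m$ arises from $m'$ by replacing a descent with the corresponding ascent. The system is \textbf{acyclic} if $\to$ has no directed cycle.
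\end{definition}

The relation $\to$ is that of \cite[Definition 5.9]{LS}. Parts (a) and (c) below are also essentially contained in \cite[Section 5]{LS}; we prove them to make clear where acyclicity is used.

\begin{lemma}\label{lem:asc}
\begin{enumerate}
\item[(a)] If $\Omega$ is an RFAS, the chains $x\lessdot\Omega(r,x,z)\lessdot z$ form an ascent system, and the ascending chain of $[x,y]_r$ has atom $\Omega(r,x,y)$. We call $\Omega$ \textbf{acyclic} if this system is.
\item[(b)] Every acyclic ascent system comes from an RFAS.
\item[(c)] For an acyclic ascent system, every linear extension of $\to$ is a shelling. A facet having only descents has its boundary in earlier facets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Induct on length. For an atom $a$ of $[x,y]_r$, let $m_a$ consist of $x$ and the ascending chain of $[a,y]_{r\cup a}$. Every ascending chain is some $m_a$, and $m_a$ is ascending exactly when $f(a)=a$.

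(b) Let $\Omega(r,x,y)$ be the atom of the ascending chain. As in (a), condition (i) holds. If $f(a)\ne a$, then $m_a$ begins with a descent. Replace it, and then replace descents above $f(a)$ until none remain. By acyclicity this process ends, and it ends at $m_{f(a)}$. By acyclicity again, the iterates of $f$ reach the fixed point.

(c) Let $\sigma$ be a face of $\Delta(P)$. Filling the gaps of $\sigma$ from the bottom up with ascending chains gives the only facet containing $\sigma$ whose descents all have their middle elements in $\sigma$. Any other facet containing $\sigma$ can be moved to an earlier one containing $\sigma$. So the faces added by a facet are exactly those that contain the middle elements of all its descents.
\end{proof}

\begin{corollary}\label{cor:imp}
\begin{enumerate}
\item[(a)] All implications of Figure~\ref{fig} hold.
\item[(b)] If $P^*$ has an EC-labeling, then $P$ has an acyclic RFAS with the same ascents.
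\end{enumerate}
\end{corollary}

\begin{proof}
The topological ascents of a CC-labeling form an ascent system. It is acyclic because each replacement lowers the label sequence. Now (a) follows from Remark~\ref{rmk:check}(b) and Lemma~\ref{lem:asc}. For (b), an acyclic ascent system on $P^*$ that does not depend on roots is also one on $P$.
\end{proof}

The \textbf{profile} of a poset is the set of properties in Figure~\ref{fig} that it has. We write $\pro{CL}$ for the set consisting of CL and its consequences, and similarly for other properties and pairs of properties.

\begin{proposition}\label{prop:three}
In rank at most three the eight properties are equivalent. In rank three they hold exactly when $\Delta(P)$ is connected.
\end{proposition}

\begin{proof}
Posets of rank at most two are clearly ZEL. In rank three, a shelling or an RFAS makes the graph $\Delta(P)$ connected (Remark~\ref{rmk:point}).

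Conversely, if $\Delta(P)$ is connected, order the atoms $a_1,\dots,a_n$ so that each $a_j$ with $j>1$ lies under a coatom $c_j$ covering an earlier atom. Let $c_1$ be any coatom above $a_1$. Put $\lambda(\zh,a_1)=-2$ and $\lambda(\zh,a_j)=j$ for $j>1$. Put $\lambda(a_j,c_j)=-1$, and $\lambda(c,\oh)=0$ for all coatoms $c$. For $c\ne c_j$, put $\lambda(a_j,c)=n+1$ if $a_j$ is the first atom under $c$, and $\lambda(a_j,c)=0$ otherwise.

The only increasing chain of $[\zh,c]$ uses its first atom, and that of $[a_j,\oh]$ uses $c_j$. Both are lexicographically first. The only increasing chain of $P$ uses $a_1$ and $c_1$. Apply Remark~\ref{rmk:check}(a).
\end{proof}

\section{Lattices from Graphs}\label{sec:graphs}

We build lattices whose atoms are the vertices of a graph and whose elements of rank two are its edges. An RFAS then orients the edges, and each coatom restricts the orientation.

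\begin{definition}
A \textbf{system} $S=(G,\cH)$ is a finite connected simple graph $G$ with a family $\cH$ of vertex sets, called \textbf{faces}. Each face has at least three vertices and induces a connected subgraph, with which we identify it. Two distinct faces meet in the empty set, a vertex or an edge.

If there are at least two faces and every edge lies in a face, let $\cF(S)$ consist of $\emptyset$, the vertices, the edges, the faces and $\oh=V(G)$, ordered by inclusion. This family is closed under intersection, and it is a graded lattice of rank four.

If $G$ has at least two edges, the \textbf{cone} over $S$ is the system obtained by adding a vertex $o$, a \textbf{spoke} $ov$ for each vertex $v$, and a \textbf{triangle} $oe=\{o\}\cup e$ for each edge $e$ of $G$. Its lattice is denoted $L(S)$.
\end{definition}

\begin{definition}
An orientation of $G$ is \textbf{admissible} if every face has a vertex from which all its vertices can be reached by directed paths within the face. Equivalently, every face has a \textbf{search}: an ordering of its arcs in which the tail of each arc but the first lies on an earlier arc. The orientation is \textbf{uniform} if a single ordering of all arcs restricts to a search of every face.

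A directed cycle is \textbf{tight} if any two consecutive arcs $u\to v\to w$ of it lie in an acyclically oriented face in which $u\to v$ is the only arc entering $v$.
\end{definition}

For a face that is a path on three vertices, admissibility says that the two arcs do not both enter the middle vertex. An acyclic admissible orientation exists exactly when there is an \textbf{admissible order} of the vertices, one in which every vertex of a face, except the first, has an earlier neighbor in that face. Such an orientation is uniform: sort the arcs by their tails.

We begin with the obstructions. Their proof involves only the intervals below edges and below members of $\cH$, so it applies in any poset with these lower intervals.

\begin{proposition}\label{prop:obs}
Given an RFAS of $L(S)$, orient each edge $e$ of $G$ away from the first atom of $[\emptyset,e]$.
\begin{enumerate}
\item[(a)] This orientation is admissible.
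\item[(b)] If the RFAS comes from a CL-labeling $\lambda$, then $\lambda(\emptyset,u)<\lambda(\emptyset,v)$ for every arc $u\to v$. Hence the orientation is acyclic.
\item[(c)] If the RFAS comes from a CC-labeling, there is no tight cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
In $[\emptyset,H]$ each edge points to its tail. By Remark~\ref{rmk:point}, one vertex of $H$ points to an outgoing arc, every other vertex points to an incoming arc, and following these arcs backwards leads to the exceptional vertex. This proves (a). Part (b) is Remark~\ref{rmk:check}(b).

For (c), let $t(v,e)$ be the label sequence of $\emptyset\lessdot v\lessdot e$. Let $e=(u\to v)$ and $e'=(v\to w)$ be consecutive on a tight cycle, and let $H$ be a face witnessing this. Since $v$ cannot reach $u$ in $H$, it points to an incoming arc, which must be $e$. So $\lambda(v,e)\le\lambda(v,e')$, and therefore $t(u,e)<t(v,e)\le t(v,e')$. Going around the cycle gives a contradiction.
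\end{proof}

The next four results construct orderings and labelings. When faces are ordered, a vertex or edge of a face is \textbf{old} if it lies in an earlier face, and \textbf{new} otherwise. The first lemma is a version of the passage from shellings to recursive coatom orderings in \cite{BW83}.

\begin{lemma}\label{lem:rao}
Suppose that the faces of a system $K$ are ordered so that, in each face but the first, the old edges form a nonempty connected graph containing all old vertices. Then $\cF(K)^*$ has an RAO beginning with any prescribed maximal chain through the first face. In the cone over a system $S$, such an ordering exists with any prescribed first face.
\end{lemma}

\begin{proof}
Order the edges of each face with the old ones first and with each edge after the first meeting an earlier one. In each edge, put first the vertices lying on earlier edges of the face. This is an RAO.

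In the cone, list the triangles $oe$ so that each $e$ after the first meets an earlier edge, and then list $\cH$. To start with $H\in\cH$ instead, move $H$ to the front and take the triangles over edges of $H$ before the other triangles. The hypothesis is immediate in both cases.
\end{proof}

\begin{proposition}\label{prop:dual}
If $S$ has an admissible orientation, then $L(S)^*$ is ZEL.
\end{proposition}

\begin{proof}
Orient the spokes away from $o$. List the edges $e_1,\dots,e_k$ of a spanning tree of $G$ so that each after the first meets an earlier one, and put $T_i=oe_i$. Order the faces of the cone as $T_1,\dots,T_k$, then the other triangles, then $\cH$. Fix a search of each face. In a triangle take the two spokes first, with an old spoke before a new one. Thus old arcs always precede new arcs, and every old vertex lies on an old arc.

Call the first arc of a search \textbf{initial}. Call a later arc \textbf{opening} if its head lies on no earlier arc, and \textbf{closing} otherwise. Label the chains $\oh\supset F\supset e\supset x\supset\emptyset$ by real numbers as follows.
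\begin{itemize}
\item $\lambda(\oh,F)$ is $-4$ for $T_1$, increases within $(-2,-1)$ along $T_2,\dots,T_k$, is $1$ for the other triangles, and is $3$ on $\cH$.
\item $\lambda(F,e)$ is $-3$ for the initial arc, increases within $(-1,0)$ along the opening arcs, and is $2$ for closing arcs.
\item $\lambda(e,x)$ is $-1$ for the tail and $1$ for the head, and $\lambda(x,\emptyset)=0$.
\end{itemize}
Then $\oh\supset F\supset e$ is increasing exactly when $e$ is new in $F$. The chain $F\supset e\supset x$ is increasing exactly when $e$ is the first arc of $F$ containing $x$. The chain $e\supset x\supset\emptyset$ is increasing exactly when $x$ is the tail. In each case the increasing chain has the least first label in its interval.

An increasing chain from $F$ to $\emptyset$ must therefore use the initial arc and its tail. In an increasing chain $\oh\supset F\supset e\supset x$, the first arc of $F$ containing $x$ is new, so $x$ is new and $F$ is the first face containing $x$. In an increasing chain from $\oh$ to $\emptyset$, the initial arc is new, so $F=T_1$. Remark~\ref{rmk:check}(a) applies.
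\end{proof}

\begin{proposition}\label{prop:zel}
If $S$ has an acyclic admissible orientation, then $L(S)$ is ZEL.
\end{proposition}

\begin{proof}
Number the vertices of $G$ as $1,\dots,n$ in an admissible order. Let $\nu_H(v)$ be the least neighbor of $v$ in the face $H$. If $w=\nu_H(v)>v$, then $v$ is the least vertex of $H$, so $\nu_H(w)=v$.

Since $G$ is connected, Proposition~\ref{prop:three} gives $[o,\oh]$ an EL-labeling by positive integers. For vertices $v$ and edges $e=vw$ of $G$, and for $H\in\cH$, put
\[
\lambda(\emptyset,o)=\lambda(v,ov)=\lambda(e,oe)=\lambda(H,\oh)=0,\qquad \lambda(\emptyset,v)=v,\qquad\lambda(v,vw)=w.
\]
For an edge $vw$ of $H$ with $v<w$, put
\[
\lambda(vw,H)=\begin{cases}w+1&\text{if }w=\nu_H(v),\\ w&\text{if }w\neq\nu_H(v)\text{ and }v=\nu_H(w),\\ v&\text{otherwise.}\end{cases}
\]
The increasing chains of length two not contained in $[o,\oh]$ are exactly
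\begin{gather*}
\emptyset\lessdot o\lessdot ov,\qquad \emptyset\lessdot v\lessdot vw\ \ (v<w),\qquad v\lessdot ov\lessdot ovw,\\
v\lessdot v\,\nu_H(v)\lessdot H,\qquad e\lessdot oe\lessdot\oh .
\end{gather*}
There is one in each interval, and it has the least first label.

An increasing chain of $[\emptyset,H]$ must use the least vertex $v$ of $H$ and the edge $v\,\nu_H(v)$. An increasing chain of $[v,\oh]$ cannot contain a member of $\cH$, so it uses $ov$ and is unique. Since $\emptyset\lessdot v\lessdot ov$ is not increasing, an increasing chain of $[\emptyset,oe]$ or $[\emptyset,\oh]$ must pass through $o$, and it too is unique. Remark~\ref{rmk:check}(a) applies.
\end{proof}

\begin{proposition}\label{prop:ec}
Suppose that $S$ has a uniform admissible orientation, and let $v_1v_2$ be any edge of $G$. Then $L(S)$ has an EC-labeling whose ascending maximal chain passes through $v_1$ and $ov_1v_2$.
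\end{proposition}

\begin{proof}
Extend to an ordering $v_1,\dots,v_n$ of $V(G)$ in which each vertex after the first has an earlier neighbor. List the vertex--edge incidences of the cone as
\[
(v_1,ov_1),\quad (o,ov_1),\dots,(o,ov_n),\quad (v_2,ov_2),\dots,(v_n,ov_n),
\]
followed by $(u,e),(v,e)$ for each arc $e=(u\to v)$ in the uniform ordering. Label a cover relation from a vertex to an edge by its position in this list. Give label $0$ to all cover relations involving $\emptyset$ or $\oh$.

For each edge $b$, give distinct labels to the faces containing $b$. The least label goes to $oe$ if $b$ is an edge $e$ of $G$, to $ov_1v_2$ if $b=ov_1$, and to $ov_iv_j$, for an earlier neighbor $v_j$, if $b=ov_i$ with $i>1$. Distinct maximal chains of an interval now have distinct label sequences.

A chain $\emptyset\lessdot a\lessdot b\lessdot F$ is ascending exactly when $(a,b)$ shares neither entry with an earlier incidence in $F$. Only the first incidence in $F$ has this property. For $F\in\cH$ this is the definition of a search, and for triangles it is visible from the list.

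An ascending chain of $[a,\oh]$ must use the first edge $b$ listed with $a$, because the least face of any other edge at $a$ contains an earlier incidence at $a$. So it is unique. Among these pairs $(a,b)$, only $(v_1,ov_1)$ is also the first incidence of its edge. Hence $[\emptyset,\oh]$ has a unique ascending chain, and it is the one required.
\end{proof}

Combining these results with Corollary~\ref{cor:imp} gives the main result of this section.

\begin{theorem}\label{thm:dict}
Let $S$ be a system with at least two edges, and let $L=L(S)$.
\begin{enumerate}
\item[(a)] $L^*$ is CL-shellable, so $L$ is shellable.
\item[(b)] The following are equivalent: $S$ has an admissible orientation; $L^*$ is ZEL; $L^*$ is EC-shellable; $L$ has an acyclic RFAS; $L$ has an RFAS.
\item[(c)] The following are equivalent: $S$ has an acyclic admissible orientation; $L$ is ZEL; $L$ is CL-shellable.
\item[(d)] If some admissible orientation is uniform, then $L$ is EC-shellable. If every admissible orientation has a tight cycle, then $L$ is not CC-shellable.
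\end{enumerate}
\end{theorem}

\begin{example}\label{ex:small}
If $G$ has girth at least five, its paths on three vertices are the faces of a system $S$. An orientation is then admissible exactly when every vertex has indegree at most one.

Let $G$ consist of two vertices joined by paths of lengths $2$, $3$ and $3$. It has seven vertices and eight edges, so no orientation is admissible. Thus $L(S)^*$ is a graded lattice with $44$ elements that is CL-shellable, hence CC-shellable, but not EC-shellable.

Let $G$ be a pentagon. Its two admissible orientations are tight cycles. Thus $L(S)$ is a graded lattice with $28$ elements that has an acyclic RFAS but is not CC-shellable. By \cite[Theorems 4.10 and 6.5]{LS}, it has no LCRFAS.
\end{example}

\section{Forcing the Direction of an Edge}\label{sec:force}

We next attach to an edge a gadget that allows one direction unconditionally and the other only if a given formula is satisfiable. Throughout, $\varphi$ is a nonempty conjunction of nonempty clauses in which no clause contains a variable twice. Satisfiability of such formulas is NP-complete. We write $\varphi_0$ for the unsatisfiable formula $\xi\wedge\neg\xi$.

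\begin{definition}\label{def:gadget}
Let $uv$ be an edge of a system. The \textbf{$\varphi$-gadget on $(u,v)$} has a new vertex $w_\xi$ for each variable $\xi$ of $\varphi$, a new vertex $z_j$ for each clause $j$, and new vertices $x_\ell,y_\ell$ for each occurrence $\ell$ of a literal. If $\ell$ is an occurrence of $\xi$ or $\neg\xi$ in clause $j$, add the edges $ux_\ell$, $x_\ell y_\ell$, $y_\ell z_j$ and $y_\ell w_\xi$. The new faces are
\[
H_j=\{u,z_j\}\cup\{x_\ell,y_\ell:\ell\text{ in clause }j\}
\]
and the paths
\[
\{v,u,x_\ell\},\qquad\{x_\ell,y_\ell,w_\xi\},\qquad\{y_\ell,w_\xi,y_{\ell'}\},
\]
the last for each pair $\ell,\ell'$ of opposite occurrences of $\xi$. If $D$ is a set of ordered pairs of adjacent vertices of $S$, let $S^\varphi_D$ be $S$ with a separate gadget on each pair in $D$.
\end{definition}

This is again a system. Two of the $H_j$ meet in $u$. Each path meets each $H_j$ in at most an edge, since opposite occurrences lie in different clauses. Two of the paths meet in at most an edge, and a face of the gadget meets any other face inside $\{u,v\}$.

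\begin{lemma}\label{lem:force}
\begin{enumerate}
\item[(a)] If an orientation with $v\to u$ is admissible on the faces of the $\varphi$-gadget on $(u,v)$, then $\varphi$ is satisfiable.
\item[(b)] If $\varphi$ is satisfiable, every admissible order of $S$ extends to $S^\varphi_D$.
\item[(c)] For every $\varphi$, an admissible orientation of $S$ containing the arcs in $D$ extends to one of $S^\varphi_D$. The extension is acyclic, or uniform, if the original is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The faces $\{v,u,x_\ell\}$ force $u\to x_\ell$ for all $\ell$. No arc of $H_j$ enters $u$, so $u$ must reach $z_j$ within $H_j$. Hence each clause has an occurrence $\ell$ with $x_\ell\to y_\ell$, and this forces $y_\ell\to w_\xi$. The faces $\{y_\ell,w_\xi,y_{\ell'}\}$ show that no two of these occurrences are opposite. They can therefore all be made true.

(b) Fix a satisfying assignment. After the vertices of $S$, list in each gadget the $x_\ell$ with $\ell$ true, the $y_\ell$ with $\ell$ true, all $z_j$ and $w_\xi$, the $y_\ell$ with $\ell$ false, and the $x_\ell$ with $\ell$ false. In $H_j$ the vertex $z_j$ has an earlier neighbor because clause $j$ has a true occurrence, and the other vertices after $u$ clearly have one. In each of the three kinds of path, the middle vertex is not last.

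(c) Orient $w_\xi\to y_\ell$, $z_j\to y_\ell$ and $y_\ell\to x_\ell\to u$. This is admissible and creates no directed cycle. For uniformity, list the gadget arcs before the arcs of $S$, sorted by their tails in the order $w,z,y,x$.
\end{proof}

\begin{theorem}\label{thm:np}
For each of the profiles $\pro{CL}$, $\pro{EC}$, $\pro{AR}$ and $\pro{SH}$, one can construct from $\varphi$, in polynomial time, a graded lattice of rank four and a witness for the property in brackets, with the following behavior. The lattice is ZEL if $\varphi$ is satisfiable, and otherwise it has exactly the given profile.

Consequently, each of the seven properties other than shellability is NP-complete to decide for graded lattices of rank four supplied with a shelling. EL and EC remain so when a CL-labeling is supplied, EL and CL when an EC-labeling is supplied, and CC when an acyclic RFAS is supplied.
\end{theorem}

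\begin{proof}
We use three systems $A$, $B$, $C$ with sets of pairs $D$.
\begin{itemize}
\item $A$ is a single edge $uv$ with no faces, and $D=\{(u,v),(v,u)\}$.
\item $B$ is a $3$-cycle with no faces, and $D$ is a cyclic orientation of it.
\item $C$ is the pentagon $1,2,3,4,5$ with the chord $52$. Its faces are the five triples of cyclically consecutive vertices. The set $D$ consists of the arcs $1\to2\to3\to4\to5\to1$ and $5\to2$.
\end{itemize}
Each has an admissible order; for $C$ take $3,4,5,2,1$. If $\varphi$ is satisfiable, Lemma~\ref{lem:force}(b) and Theorem~\ref{thm:dict} show that $L(A^\varphi_D)$, $L(B^\varphi_D)$, $L(C^\varphi_D)$ and their duals are ZEL.

Suppose that $\varphi$ is unsatisfiable. By Lemma~\ref{lem:force}(a), every admissible orientation contains $D$. We read off the profiles from Theorem~\ref{thm:dict}.

The system $A^\varphi_D$ has no admissible orientation. So $L(A^\varphi_D)$ has profile $\pro{SH}$, and its dual has profile $\pro{CL}$.

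The system $B^\varphi_D$ has no acyclic admissible orientation, but it has a uniform one by Lemma~\ref{lem:force}(c). So $L(B^\varphi_D)$ has profile $\pro{EC}$.

Finally, $D$ is an admissible orientation of $C$, so it extends to $C^\varphi_D$, and in it the pentagon is a tight cycle. So $L(C^\varphi_D)$ has profile $\pro{AR}$.

The witnesses come from Lemmas~\ref{lem:rao} and \ref{lem:force}(c) and Propositions~\ref{prop:dual} and \ref{prop:ec}, none of which uses a satisfying assignment. In fixed rank, a labeling with its poset of labels, or an RFAS, has polynomial size and can be checked in polynomial time. So the problems are in NP.
\end{proof}

\section{An RFAS Need Not Give a Shelling}\label{sec:rp2}

Definition~\ref{def:rfas} guarantees that one particular way of replacing descents terminates. It does not guarantee that every way does, and the following source of RFASs permits cycles.

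\begin{lemma}\label{lem:lists}
Let $K$ be a system for which $\cF(K)$ is defined. Orient it so that every face is acyclic with a unique source, and suppose that exactly one vertex $o$ has no in-neighbor. Suppose also that the neighbors of each vertex $a$ are listed so that
\begin{enumerate}
\item in-neighbors come first;
\item each neighbor but the first lies in a face with $a$ and an earlier neighbor;
\item passing repeatedly to the first neighbor leads from every vertex to $o$.
\end{enumerate}
Then $\cF(K)$ has an RFAS.
\end{lemma}

\begin{proof}
Let the first atom of $[\emptyset,y]$ be the source of $y$. For a vertex $a$, let the first atom of $[a,y]$ be the edge from $a$ to its first neighbor in $y$. For an edge $aa'$ rooted through $a$, let the first atom of $[aa',\oh]$ be a face as in (2), or any face containing $aa'$ if $a'$ is the first neighbor.

In $[a,\oh]$, the map $f$ fixes the first edge and sends every other edge to an earlier one. In $[\emptyset,F]$ for a face $F$, it fixes the source and sends every other vertex to an in-neighbor. In $[\emptyset,\oh]$, it fixes $o$ and sends every other vertex to its first neighbor. So (i) and (ii) hold in all these intervals.
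\end{proof}

Let $K_0$ be the six-vertex triangulation of the real projective plane. Its vertices are $o$ and the elements of $\mathbb Z/5$, and its faces are
\[
T_i=\{i,i+1,i+2\}\quad\text{and}\quad\{o,i,i+2\}\qquad(i\in\mathbb Z/5).
\]

\begin{theorem}\label{thm:rp2}
The lattice $\cF(K_0)$ has an RFAS but is not shellable. Thus it has profile $\pro{RFAS}$.
\end{theorem}

\begin{proof}
Orient $o\to i$, $i\to i+1$ and $i\to i+2$. Every face is a transitive triangle. List the neighbors of $i$ as
\[
o,\quad i-2,\quad i-1,\quad i+1,\quad i+2,
\]
and those of $o$ as $0,2,4,1,3$. Each list runs along the link of its vertex, so Lemma~\ref{lem:lists} applies. The order complex is a projective plane, which is not simply connected.
\end{proof}

\begin{remark}
Write $b_i=\{i,i+1\}$. For this RFAS,
\[
(i,b_{i-1},T_{i-2})\to(i,b_{i-1},T_{i-1})\to(i,b_i,T_{i-1})\to(i+1,b_i,T_{i-1}),
\]
so $\to$ has a cycle of length $15$. The proof of \cite[Proposition 5.11]{LS} inducts on the length of a longest sequence of replacements, which presupposes that there is no such cycle.
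\end{remark}

Even a shellable lattice with an RFAS may have no acyclic one. We fill in a noncontractible loop of $K_0$, and then use gadgets to prevent an RFAS from benefiting from the filling.

\begin{proposition}\label{prop:both}
There is a graded lattice of rank four with profile $\pro{RFAS,SH}$.
\end{proposition}

\begin{proof}
Add to $K_0$ a vertex $s$, the edges $is$, and the five faces $\{i,i+1,s\}$, which form a disk. Attach a $\varphi_0$-gadget on each pair $(i,s)$. Finally, join $o$ to all gadget vertices and add the face $oe$ for every gadget edge $e$. Call the resulting system $K$. All the faces from Definition~\ref{def:gadget} are paths, because the clauses of $\varphi_0$ are single literals.

\emph{$\cF(K)$ is shellable.} List the faces $\{i,i+1,s\}$ for $i=0,\dots,4$, then the $T_i$, then $\{o,i,i+2\}$ for $i=0,2,4,1,3$. Continue with the faces $oe$, so that each $e$ contains a vertex of $\mathbb Z/5$ or meets an earlier gadget edge. End with the paths. Lemma~\ref{lem:rao} applies.

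\emph{$\cF(K)$ has an RFAS.} Orient $K_0$ as before and the gadgets as in Lemma~\ref{lem:force}(c), with $i\to s$ and with all edges at $o$ leaving $o$. In the list at $i$, insert the two gadget neighbors just after $o$ and append $s$. At $s$ use the list $0,1,2,3,4$. At a gadget vertex, list $o$, then the other in-neighbors, then the rest. At $o$, append the gadget vertices so that each is adjacent to an earlier entry. Lemma~\ref{lem:lists} applies.

\emph{No RFAS of $\cF(K)$ is acyclic.} By Proposition~\ref{prop:obs}(a) and Lemma~\ref{lem:force}(a), any RFAS orients $i\to s$ for all $i$. The open interval $(s,\oh)$ contains a cycle formed by the five edges $is$ and the five triangles of the disk. By Remark~\ref{rmk:point}, some cover relation $b\lessdot T$ on this cycle carries no pointer. Then the facet $m=(s,b,T)$ has only descents.

If the RFAS were acyclic, Lemma~\ref{lem:asc}(c) would show that deleting the open triangle $m$ from $\Delta(\cF(K))$ leaves a shellable, hence simply connected, complex. But $m$ lies in the interior of the disk. The cones on the path faces and the cones from $o$ over the gadgets are contractible and are attached along contractible subcomplexes, so they do not affect the homotopy type. The punctured disk deformation retracts onto its boundary in $K_0$. So the complex that remains is homotopy equivalent to the projective plane, a contradiction.
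\end{proof}

\section{Lattices with Every Profile}\label{sec:all}

Three nontrivial profiles remain. For the first, we use an element of rank two with three vertices, two of which must be compared in opposite ways by two faces.

\begin{proposition}\label{prop:poset}
There is a graded lattice of rank four with profile $\pro{EL}$.
\end{proposition}

\begin{proof}
Start with the directed paths $d_i\to c_i\to p_i\to c_0$ for $i=1,2$, with no faces. Let $S$ be obtained by attaching $\varphi_0$-gadgets on $(d_1,c_1)$ and $(d_2,c_2)$, oriented as in Lemma~\ref{lem:force}(c). Let $M$ be $L(S)$ with the four additional sets
\[
b=\{c_0,c_1,c_2\},\qquad F_0=b\cup\{o\},\qquad F_i=b\cup\{d_i,p_i\}\quad(i=1,2).
\]
This family is still closed under intersection. It is graded, with $b$ of rank two and the $F_i$ of rank three.

\emph{$M^*$ is not ZEL.} Suppose that $\lambda$ is an EL-labeling of $M^*$ by integers. By Corollary~\ref{cor:imp}(b), its ascents give an RFAS of $M$, and the gadgets force $d_i\to c_i$. In $[\emptyset,F_1]$, the elements $d_1$ and $d_1c_1$ therefore point to each other. The only other element adjacent to this pair is $c_1$, so $c_1$ points to $d_1c_1$ and not to $b$. Hence $F_1\supset b\supset c_1$ is not increasing. The chain $F_1\supset b\supset c_2$ is increasing, being the only maximal chain of its interval. Thus
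\[
\lambda(b,c_1)\le\lambda(F_1,b)<\lambda(b,c_2).
\]
The face $F_2$ gives the opposite inequality.

\emph{$M^*$ is EL-shellable.} We extend the labeling of Proposition~\ref{prop:dual}. Adjoin four labels $\eta_1,\eta_2,\theta_1,\theta_2$ that compare with the real labels as $1/2$ does. The only relations among them are $\eta_1<\theta_2$ and $\eta_2<\theta_1$. For $i=1,2$ put
\begin{gather*}
\lambda(\oh,F_0)=1,\quad\lambda(\oh,F_i)=3,\quad\lambda(F_0,b)=2,\quad\lambda(F_i,b)=\eta_i,\\
\lambda(b,c_0)=-1,\quad\lambda(b,c_i)=\theta_i.
\end{gather*}
Label the arcs of $F_0$ and $F_i$ by the earlier rule, using the searches $oc_0,oc_1,oc_2$ and $d_ic_i,c_ip_i,p_ic_0$.

The increasing chains of length two containing $b$ are exactly
\[
\oh\supset F_0\supset b,\qquad F_1\supset b\supset c_2,\qquad F_2\supset b\supset c_1,\qquad b\supset c_0\supset\emptyset.
\]
For every other vertex $x$ of one of the three new faces $F$, the increasing chain from $F$ to $x$ uses the first arc containing $x$. No chain $\oh\supset F\supset e$ with $F$ new and $e$ an arc is increasing. So each interval of length two has one increasing chain, and it has the least first label.

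An increasing chain from a new face to $\emptyset$ must use the initial arc and its tail. No increasing chain of length at least three starting at $\oh$ uses a new face, since it would begin $\oh\supset F_0\supset b$ and could not continue. Remark~\ref{rmk:check}(a) applies.
\end{proof}

The last two profiles come from gluing a lattice $L(S)$ to the dual of another.

\begin{lemma}\label{lem:glue}
Let $P$ and $Q$ be graded lattices of rank four that share exactly $\zh$, $\oh$, an atom $a$ and a coatom $c$, with $a<c$ in both. Then $W=P\cup Q$ is a graded lattice of rank four. Suppose that $P$ and $Q$ both carry an RAO, a CC-labeling, an EC-labeling or a shelling, and that the first maximal chain of $Q$ contains $a$ and $c$. Then $W$ carries a structure of the same kind.
\end{lemma}

\begin{proof}
No element of $P\setminus Q$ is comparable with one of $Q\setminus P$, and their common lower bounds lie in $\{\zh,a\}$. Meets within $P$ and within $Q$ are unchanged. So $W$ is a lattice. Let $\zh\lessdot a\lessdot b\lessdot c\lessdot\oh$ be the first chain of $Q$.

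Shellings can be concatenated, since $\Delta(P)\cap\Delta(Q)$ is the edge $\{a,c\}$ of the first facet of $\Delta(Q)$.

RAOs can also be concatenated, both at $\zh$ and at $a$, with the elements of $P$ first. An element of $Q$ above an atom of $P$ lies above $a$, the first atom of $Q$. So the conditions at $\zh$ are inherited. An element of $Q$ above an atom of $[a,\oh]$ that belongs to $P$ is $c$ or $\oh$, and hence lies above $b$. So the conditions at $a$ are inherited except at $b$, where they hold because $c$ is the first atom of $[b,\oh]$.

For CC- or EC-labelings, first replace the labels $(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ of each maximal chain by $(0,(\lambda_1,\lambda_2),(\lambda_3,\lambda_4),0)$. Order the pairs lexicographically and rename them by integers. This preserves the topological ascents, the distinctness of label sequences, and independence of roots. Next shift the second labels of $Q$ above those of $P$. In the resulting labeling of $W$, the only change of status is that $a\lessdot b\lessdot c$ becomes a descent.

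The intervals of length at least two that lie in neither $P$ nor $Q$ are $[a,c]$, $[\zh,c]$, $[a,\oh]$ and $[\zh,\oh]$. In each of them, the ascending chain of $Q$ contained $a\lessdot b\lessdot c$, so only that of $P$ survives. Chains from $P$ and from $Q$ are distinguished by their labels between ranks one and two.
\end{proof}

\begin{proposition}\label{prop:cc}
There is a graded lattice of rank four with profile $\pro{CC}$.
\end{proposition}

\begin{proof}
In the notation of Theorem~\ref{thm:np}, let $P=L(B^{\varphi_0}_D)$ and $Q=L(A^{\varphi_0}_D)^*$. Choose an RAO of $Q$ beginning with a triangle. Glue the atom and coatom of its first chain to a vertex and a triangle of $P$. By Lemma~\ref{lem:glue}, the union $W$ is CC-shellable.

The lower intervals of the edges and faces of $B^{\varphi_0}_D$ are unchanged in $W$. So $W$ is not CL-shellable, by Proposition~\ref{prop:obs}. Those of $A^{\varphi_0}_D$ are unchanged in $W^*$. So $W^*$ has no RFAS, and $W$ is not EC-shellable by Corollary~\ref{cor:imp}(b).
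\end{proof}

\begin{remark}
Taking $P=L(A^{\varphi_0}_D)$ in this proof gives a shellable lattice of rank four such that neither it nor its dual has an RFAS.
\end{remark}

In the next example, a CL-labeling can start in one half and an EC-labeling can start in the other, but an EL-labeling can start in neither.

\begin{proposition}\label{prop:clec}
There is a graded lattice of rank four with profile $\pro{CL,EC}$.
\end{proposition}

\begin{proof}
Let $S$ be a single edge $uv$ with a $\varphi_0$-gadget on $(u,v)$. By Lemma~\ref{lem:force}, $S$ has an acyclic admissible orientation, and every admissible orientation contains $u\to v$. Let $P=L(S)$, and let $Q$ be a copy of $L(S)^*$. Both are ZEL by Theorem~\ref{thm:dict}.

Fix a face $H=\{v,u,x\}$ of the gadget. Form $W$ by identifying the atom $v$ of $P$ with the atom $H$ of $Q$, called $a$, and the coatom $ouv$ of $P$ with the coatom $v$ of $Q$, called $c$.

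By Lemma~\ref{lem:rao}, $Q$ has an RAO beginning with $H\supset uv\supset v$, so $W$ is CL-shellable. By Proposition~\ref{prop:ec}, $P$ has an EC-labeling whose first chain contains $v$ and $ouv$. So $W$ is EC-shellable, by Lemma~\ref{lem:glue} with the roles of $P$ and $Q$ exchanged.

Suppose that $\lambda$ is an EL-labeling of $W$. The open interval $(a,\oh)$ is the union of a part in $P$ and a part in $Q$, which share only $c$. By Remark~\ref{rmk:point}, its mutually pointing pair lies in the part into which $c$ points, and the pointers in the other part lead to $c$.

Suppose that $c$ points into $P$. The part in $Q$ is the path $v,\,uv,\,u,\,ux,\,x$, so $uv$ points to $v$ and $ux$ points to $u$. The RFAS of $W^*$ given by Corollary~\ref{cor:imp}(b) therefore orients $H$ as $v\to u\to x$. This orientation is also admissible on all other faces of $S$, whose intervals are unchanged. That contradicts the choice of $S$.

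Suppose that $c$ points into $Q$. Then the first atom of $[a,\oh]$ lies in $Q$. So the map $f$ of $[\zh,\oh]$ sends all atoms of $Q$, including $a$, into $Q$, and its fixed point lies in $Q$. It sends the other atoms of $P$ into $P$. Hence the iterates of the atom $u$ of $P$ pass through $a=v$. Applying $f$ does not increase the first label, so $\lambda(\zh,v)\le\lambda(\zh,u)$. But the orientation induced on $P$ is admissible and so contains $u\to v$. Proposition~\ref{prop:obs}(b) gives $\lambda(\zh,u)<\lambda(\zh,v)$, a contradiction.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:main}
Let $n\ge4$. A set of the eight properties in Figure~\ref{fig} is the profile of a graded lattice of rank $n$ if and only if it is closed under the implications shown there. For graded posets of rank at most three, all eight properties are equivalent.
\end{theorem}

\begin{proof}
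Necessity is Corollary~\ref{cor:imp}, and the last sentence is Proposition~\ref{prop:three}. There are eleven closed sets, and they are realized in rank four as follows.
\begin{center}
\begin{tabular}{ll}
$\pro{ZEL}$ & a chain\\
$\pro{EL}$ & Proposition~\ref{prop:poset}\\
$\pro{CL,EC}$ & Proposition~\ref{prop:clec}\\
$\pro{CL}$, $\pro{EC}$, $\pro{AR}$, $\pro{SH}$ & Theorem~\ref{thm:np} with $\varphi=\varphi_0$\\
$\pro{CC}$ & Proposition~\ref{prop:cc}\\
$\pro{RFAS,SH}$ & Proposition~\ref{prop:both}\\
$\pro{RFAS}$ & Theorem~\ref{thm:rp2}\\
$\emptyset$ & two chains sharing only $\zh$ and $\oh$
\end{tabular}
\end{center}
The last lattice has a disconnected order complex, and both of its maximal chains are ascending for any choice of ascents.

To raise the rank, adjoin a new maximum $\oh'$ above $\oh$. The result is a graded lattice whose order complex is a cone over the old one, so shellability is unchanged. Labelings and RFASs restrict to $[\zh,\oh]$. Conversely, a labeling extends by giving $\oh\lessdot\oh'$ a label greater than all others, and an RFAS extends by $\Omega(r,x,\oh')=\Omega(r,x,\oh)$ for $x<\oh$. The relation $\to$ is unchanged. So the profile is preserved.
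\end{proof}

\section{Open Questions}\label{sec:open}

Our constructions rely on intervals of length two with a single middle element. It would be interesting to know which of the eleven profiles occur for Eulerian lattices, or for face lattices of simplicial complexes. We have not determined the profiles of the particular posets in \cite{VW} and \cite{Wa}, nor the smallest lattice with each profile. Finally, Theorem~\ref{thm:np} treats four of the ten profiles other than $\pro{ZEL}$. Is each of the other six also NP-hard to distinguish from $\pro{ZEL}$ in rank four?

\end{document}
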